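\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url,hyperref}
\usepackage[text={5.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Universal Milnor fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A deformation of one hypersurface singularity to another gives a symplectic embedding of their Milnor fibers. We show that such embeddings are far more plentiful than deformations: a compact Stein surface is a Weinstein subdomain of the Milnor fiber of $x^2+y^6+z^N$, for all large $N$, if and only if its first Chern class vanishes. In particular this one series of double points contains the Milnor fibers of all isolated hypersurface singularities in $\C^3$. We prove an analogous theorem in every dimension. We also find an obstruction, which shows that the series $x^2+y^3+z^N$, $x^2+y^4+z^N$ and $x^3+y^3+z^N$ do not have this property. This settles the question for the series $f(x,y)+z^N$ for every plane curve singularity $f$ other than $A_4$ and $D_5$.
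\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a germ of a holomorphic function on $\C^{m+1}$ with $f(0)=0$ and an isolated critical point at the origin. The part of a nearby level set of $f$ that lies in a small ball is the Milnor fiber $M(f)$. It is a Stein domain, and its boundary is the link of the singularity with its canonical contact structure. For the Brieskorn polynomial $w_0^{a_0}+\dots+w_m^{a_m}$ we write $M(a_0,\dots,a_m)$. We say that a Stein domain $W$ is a \emph{subdomain} of $W'$, and write $W\preceq W'$, if $W'$ is obtained from $W$, up to deformation, by attaching a Weinstein cobordism. This gives both an exact symplectic embedding of a rescaled $W$ into $W'$ and a Stein cobordism from $\partial W$ to $\partial W'$.

Karakurt and \"Ozt\"urk \cite{KO} began the study of Stein cobordisms between links of surface singularities, and pointed out its relation to the question of when one Milnor fiber embeds symplectically in another. They showed that every contact $3$-manifold is Stein cobordant to a Brieskorn sphere $\Sigma(2,2g+1,(4g+2)n+1)$, with $g$ and $n$ depending on the manifold. They also obstructed cobordisms in the opposite direction; see also \cite{BP}. These results concern the boundaries, and do not say which filling of the Brieskorn sphere arises from a given filling of the lower end.

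This paper is about the embedding question. The standard source of embeddings is adjacency: Keating proved that if $f$ deforms to $g$, then $M(g)$ has an exact symplectic embedding into the completion of $M(f)$ \cite[Lemma~9.9]{K1}. This is how Lagrangian submanifolds are usually carried from simple singularities to more complicated ones \cite{K2,CS}. Adjacency is a very restrictive relation. For instance, multiplicity cannot increase under it, so a double point deforms only to double points. Since the multiplicity can be read from the Floer cohomology of the iterated monodromy \cite{M}, one might expect similar restrictions on symplectic embeddings. Our main result shows that they fail as badly as possible.

\begin{theorem}\label{thm:surfaces}
A compact Stein surface $W$ is a subdomain of $M(2,6,N)$ for all sufficiently large $N$ if and only if $c_1(W)=0$. In particular, the Milnor fiber of every isolated hypersurface singularity in $\C^3$, and of every smoothing of a Gorenstein normal surface singularity, is a subdomain of $M(2,6,N)$ for large $N$.
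\end{theorem}

This is the case $m=2$ of the following theorem. We prove it in Section~\ref{s:construction}, after collecting the necessary facts on Stein manifolds in Section~\ref{s:stein} and on Milnor fibers in Section~\ref{s:milnor}.

\begin{theorem}\label{thm:all}
Let $W$ be a Stein domain of complex dimension $m\geq1$. Then
$$W\preceq M(2,\,6,\,18,\,\dots,\,2\cdot3^{m-1},\,N)$$
for all sufficiently large $N$ if and only if $TW$ is trivial as a complex vector bundle.
\end{theorem}

Two earlier general embedding theorems should be compared with this. Lisca and Mati\'c embedded each Stein domain in a projective manifold which depends on the domain \cite{LM}. In real dimension at least six, Lazarev constructed Weinstein domains containing any finitely many prescribed almost symplectomorphic domains, and Weinstein manifolds of infinite type containing all of them \cite{L}. His targets are assembled from the handles of the given domains. In Theorem~\ref{thm:all} the targets are explicit, and only one exponent varies.

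The idea of the proof can be seen on the surface $x^2=(y^2+z^N)^3+1$, which maps to the punctured torus $x^2=t^3+1$ by $t=y^2+z^N$. This torus contains embedded annuli along which $t$ has arbitrarily large winding number $L$. Over such an annulus the surface is a double cover branched along a curve with a very thin Newton triangle. When $N=L^2$, a monomial change of coordinates turns the thin triangle into one that is large in every direction, and then the curve can be deformed to acquire a point of high multiplicity.

Some genus is needed for this kind of flexibility. For an isolated plane curve singularity $f$, call the series $f(x,y)+z^N$ \emph{universal} if every compact Stein surface with $c_1=0$ is a subdomain of $M(f+z^N)$ for all large $N$.

\begin{theorem}\label{thm:series}
Let $f$ be an isolated plane curve singularity.
\begin{enumerate}
\item If $f$ is not of type $A_1$, $A_2$, $A_3$, $A_4$, $D_4$ or $D_5$, then the series $f+z^N$ is universal.
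\item If $f$ is of type $A_1$, $A_2$, $A_3$ or $D_4$, then it is not universal. In fact $M(4,4,4)$ does not embed symplectically in any $M(f+z^N)$, even after rescaling.
\end{enumerate}
\end{theorem}

The curves in (2) are exactly those whose Milnor fiber has genus at most one, while $x^2+y^6$ has genus two. So Theorem~\ref{thm:surfaces} is optimal in terms of genus. We do not decide the cases $A_4$ and $D_5$. The obstruction comes from a theorem of Taubes and is proved in Section~\ref{s:obstruction}. Section~\ref{s:examples} contains explicit embeddings and some consequences.

\section{Stein Preliminaries}\label{s:stein}

Here we fix our conventions and give three ways of recognizing a subdomain. The arguments are of a standard kind and go back to Eliashberg and Gromov \cite{EG}. We refer to \cite{CE} for Weinstein structures and to \cite{H,F} for complex analysis. We abbreviate ``smooth and strictly plurisubharmonic'' to spsh.

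A Stein domain is a compact complex manifold whose boundary is the regular maximal level set of an spsh function. It has a Weinstein structure, whose homotopy class does not depend on the function and is constant in smooth families of Stein domains. We write $W\simeq W'$ if the two Weinstein structures are homotopic after a diffeomorphism.

\begin{definition}
We write $W\preceq W'$ if $W'\simeq W\cup C$ for a Weinstein cobordism $C$ with negative boundary $\partial W$.
\end{definition}

Domains and cobordisms may be disconnected, so a union of components of $W'$ is a subdomain of $W'$. By Gray stability, a Weinstein homotopy of $W$ extends over $C$ once a collar is inserted. Hence $\preceq$ depends only on homotopy classes and is transitive. The cobordism $C$ can be made Stein. Since homotopic Weinstein domains have exact symplectomorphic completions, $W$ has an exact symplectic embedding into $W'$ once its Liouville form is multiplied by a small constant. See \cite[Chapters 11 and 13]{CE}.

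For an open Stein manifold $V$ we write $W\preceq V$ if $W$ is a subdomain of a regular sublevel set of some exhausting spsh function on $V$. If $V'$ is a Stein manifold or a Stein domain, then $V\preceq V'$ means that $W\preceq V$ implies $W\preceq V'$.

A Stein open set $U\subset V$ is \emph{Runge} if $\mathcal O(V)$ is dense in $\mathcal O(U)$. Convex open sets in $\C^r$ are Runge. So is an open subset of an open Riemann surface whose complement has no compact component. The property is preserved by taking products with $\C^r$ and by intersecting with closed complex submanifolds.

\begin{lemma}\label{l:runge}
Let $U$ be Runge in a Stein manifold $V$, possibly $U=V$. Let $K=\{\rho\leq0\}$ be a compact regular sublevel set of an spsh function $\rho$ on $U$. Then $K\preceq\{\phi\leq C\}$ for every exhausting spsh function $\phi$ on $V$ and every regular value $C>\max_K\phi$. In particular $U\preceq V$, and the relation $W\preceq V$ can be tested with any exhausting spsh function.
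\end{lemma}

\begin{proof}
The set $K$ is holomorphically convex in $U$, hence in $V$. Fix a neighborhood $U'\Subset U$ of $K$. By \cite[Theorem~5.1.6]{H} there is an spsh function $\psi$ on $V$ which is negative on $K$ and positive outside $U'$. For large $A$, the function $\max(\rho,A\psi)$ on $U'$ extends by $A\psi$ to a function $\rho_1$ on $V$. It equals $\rho$ near $K$ and is positive outside $K$. Choose $\max_K\phi<C'<C$. For large $B$, the function $\max(\rho_1,B(\phi-C'))$ equals $\rho$ near $K$, equals $B(\phi-C')$ near $\{\phi=C\}$, and is smaller than $B(C-C')$ on $\{\phi<C\}$. Using regularized maxima, we get an spsh defining function of $\{\phi\leq C\}$ which has $K$ as a regular sublevel set.
\end{proof}

Call a holomorphic map $h\colon Y\to\C^d$ \emph{regular} if $0$ is a regular value, and denote its zero set by $Z(h)$. By Sard's theorem, any map becomes regular after adding a suitable arbitrarily small constant.

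\begin{lemma}\label{l:perturb}
Let $Y$ be a Stein manifold and $h_0\colon Y\to\C^d$ a holomorphic map. Let $V$ be a union of connected components of $Z(h_0)$ along which $dh_0$ is onto. If $W\preceq V$, then $W\preceq Z(h)$ for every regular $h$ sufficiently close to $h_0$ in the compact-open topology.
\end{lemma}

\begin{proof}
Take an exhausting spsh function $\rho$ on $Y$ and a regular value $C$ of $\rho|_V$ with $W\preceq K=V\cap\{\rho\leq C\}$. If $h$ is close to $h_0$, then near $K$ the zero sets of $h_0+\tau(h-h_0)$, $0\leq\tau\leq1$, are smooth and transverse to $\{\rho=C\}$. They deform $K$ to a union of components of $Z(h)\cap\{\rho\leq C\}$. A small change of $C$ makes the level regular on the other components too.
\end{proof}

The relation in Lemma~\ref{l:perturb} can be reversed if nothing changes at infinity.

\begin{lemma}\label{l:family}
Let $Y$ be a smooth affine variety with an exhausting spsh function $\rho$. Let $\mathcal H$ be a finite dimensional complex affine space of algebraic maps $Y\to\C^d$ which is stable under adding constants. Suppose that, as $h$ runs over the regular maps in any bounded subset of $\mathcal H$, the critical points of $\rho|_{Z(h)}$ stay in a compact set. Then $Z(h)\preceq Z(h')$ for all regular $h,h'\in\mathcal H$.
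\end{lemma}

\begin{proof}
The maps that are not regular form a constructible set of measure zero, so they lie in a proper algebraic subset of $\mathcal H$. We can therefore join $h$ to $h'$ by a smooth path $h_\tau$ of regular maps. For all large $C$, the sets $Z(h_\tau)\cap\{\rho\leq C\}$ form a smooth family of Stein domains.
\end{proof}

\section{Preliminaries on Milnor Fibers}\label{s:milnor}

Let $B$ be a closed Milnor ball for $f$. The Weinstein homotopy class of $M(f)=Z(f-\delta)\cap B$ does not depend on $B$, on the small number $\delta\neq0$, or on the local coordinates. More generally,
\begin{equation}\label{eq:nearby}
Z(h)\cap B\simeq M(f)
\end{equation}
for every regular $h$ which is close to $f$ near $B$. Indeed, the zero sets of $(1-\tau)(f-\delta)+\tau h$, $|\tau|<2$, are smooth along $\partial B$ and transverse to it. Those that are singular inside $B$ correspond to a proper analytic subset of the $\tau$-disk, which a path from $0$ to $1$ can avoid.

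We say that $f$ \emph{deforms to} $g$ if there are functions arbitrarily close to $f$ whose zero sets have a singular point of type $g$ near the origin. The first part of the next lemma is the subdomain version of \cite[Lemma~9.9]{K1}.

\begin{lemma}\label{l:milnor}
\leavevmode
\begin{enumerate}
\item If $f$ deforms to $g$, then $M(g)\preceq M(f)$. In particular $M(a_0,\dots,a_m)\preceq M(b_0,\dots,b_m)$ whenever $2\leq a_i\leq b_i$ for all $i$.
\item If $f$ is weighted homogeneous with an isolated singularity, then $M(f)\preceq Z(f-1)\preceq M(f)$. Moreover $M(f)$ depends only on the weights and the degree.
\item If $g$ is a regular polynomial on $\C^{m+1}$ and $n>\max(\deg g,1)$, then $Z(g)\preceq M(n,\dots,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h$ be close to $f$ and have a singular point of type $g$. For small generic $\delta$, the hypersurface $Z(h-\delta)$ meets $B$ in $M(f)$, by \eqref{eq:nearby}. It meets a smaller ball around the singular point in $M(g)$. Apply Lemma~\ref{l:runge}. For the last statement use $\sum w_i^{b_i}+\epsilon\sum w_i^{a_i}$.

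(2) The unit ball is a Milnor ball. A weighted dilation identifies $Z(f-1)$ with $Z(f-\delta)$, and for small $\delta$ it moves any given compact set into the open unit ball. So the first claim follows from Lemma~\ref{l:runge}. The polynomials of given weights and degree with an isolated singularity form a Zariski open subset of a vector space. This set is connected, which gives the second claim.

(3) Put $F=\sum w_i^n$ and let $W\preceq Z(g)$. By Lemma~\ref{l:perturb} there are small $\epsilon\neq0$ and $c$ such that $h=\epsilon F+g+c$ is regular and $W\preceq Z(h)$. As $R\to\infty$, the polynomials $R^{-n}h(Rw)$ converge to $\epsilon F$. By \eqref{eq:nearby}, the intersection of $Z(h)$ with a ball of large radius $R$ is equivalent to $M(F)$.
\end{proof}

\section{Construction of Stein Embeddings}\label{s:construction}

In this section we prove Theorems~\ref{thm:surfaces} and~\ref{thm:all}. They follow from two propositions. The first embeds a Stein domain in some Brieskorn Milnor fiber. The second reduces the number of large exponents by one.

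\begin{proposition}\label{p:fermat}
If $W$ is a Stein domain of complex dimension $m\geq1$ and $TW$ is trivial, then $W\preceq M(n,\dots,n)$ for some $n$.
\end{proposition}

\begin{proposition}\label{p:reduce}
Let $k\geq0$ and $a_1,\dots,a_k,n\geq2$. Let $L>n$ be a common multiple of $a_1,\dots,a_k$. Then
$$M(a_1,\dots,a_k,n,n)\preceq M(2,3a_1,\dots,3a_k,3L^2).$$
\end{proposition}

Both proofs use the principle, due to Kouchnirenko \cite{Ko} and Khovanskii \cite{Kh}, that monomials in the interior of a nondegenerate Newton polytope have no effect at infinity. We verify the form of it that we need directly.

\subsection{From Stein domains to hypersurfaces}

Fix $r>d\geq1$, $n\geq1$ and $L>r(n+2)$. On the torus $(\C^*)^r$ with coordinates $z_1,\dots,z_r$ consider the monomials
$$u_0=1,\qquad u_j=z_j^L/z_{j+1}\quad(1\leq j\leq r),\qquad\text{where } z_{r+1}=1.$$
Define $p_j\in\Z^r$ by $z^{p_j}=u_j/(z_1\cdots z_r)$, and let $\Delta$ be the simplex with vertices $p_0,\dots,p_r$.

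The cube $[0,n]^r$ lies in the interior of $\Delta$. Indeed, writing a point of the cube as $x=p_0+\sum_{j\geq1}\beta_j(p_j-p_0)$, we find $\beta_1=(x_1+1)/L$ and $\beta_j=(x_j+1+\beta_{j-1})/L$ for $j\geq2$. By induction $0<\beta_j\leq(n+2)/L$, and so $\sum\beta_j<1$.

Choose vectors $\gamma_0,\dots,\gamma_r\in\C^d$, any $d$ of which are linearly independent, and put
\begin{equation}\label{eq:torus}
h_c=\sum_{j=0}^r\gamma_jz^{p_j}+\sum_{p\in\Z^r\cap\operatorname{int}\Delta}c_pz^p\colon(\C^*)^r\to\C^d,\qquad c_p\in\C^d.
\end{equation}

\begin{lemma}\label{l:torus}
The map $h_0$ is regular, and $Z(h_0)$ is biholomorphic to a hypersurface $\{z^{L^r}=P(w)\}$ in $\C^{r-d}\times\C^*$, where $P$ is a polynomial. Moreover $Z(h_c)\preceq Z(h_0)$ whenever $h_c$ is regular.
\end{lemma}

\begin{proof}
The map $(u_1,\dots,u_r)$ is a finite covering of $(\C^*)^r$. The equation $h_0=0$ says that its value lies on the affine subspace $\gamma_0+\sum_{j\geq1}\gamma_ju_j=0$ of $\C^r$, which has codimension $d$. Hence $h_0$ is regular. Since $z_{j+1}=z_j^L/u_j$, the functions $z_1,u_1,\dots,u_r$ identify the torus with
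$$\Big\{z_1^{L^r}=\prod_{j=1}^ru_j^{L^{r-j}}\Big\}\subset\C^*\times\C^r.$$
Restricting to the affine subspace, with coordinates $w$, gives the description of $Z(h_0)$.

For the last claim we apply Lemma~\ref{l:family} to $\rho=\sum|z^{p_j}|^2$. Put $\mu=\max_j|z^{p_j}|$. As the origin is interior to $\Delta$, the function $\rho$ is exhausting and spsh, any $r$ of the $p_j$ are linearly independent, and $\min_j|z^{p_j}|\leq1$. Also, there is $\delta>0$ such that every interior lattice point $p$ lies in $(1-\delta)\Delta$, and then $|z^p|\leq\mu^{1-\delta}$.

Take a sequence of points $z\in Z(h_c)$ with $c$ bounded and $\mu\to\infty$. After passing to a subsequence, $z^{p_j}/\mu$ converges to some $b_j$ for each $j$, and $\sum b_j\gamma_j=0$. The set $J=\{j:b_j\neq0\}$ is nonempty, so it has more than $d$ elements. It has at most $r$ elements, so the $p_j$ with $j\in J$ are linearly independent. Write tangent vectors as $\sum\xi_iz_i\partial_{z_i}$. Then the linear maps $(\mu^{-1}dh_c,\ \mu^{-2}\partial\rho)$ converge to
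$$\xi\longmapsto\Big(\sum_{j\in J}\langle p_j,\xi\rangle b_j\gamma_j,\ \sum_{j\in J}\langle p_j,\xi\rangle|b_j|^2\Big)\in\C^d\times\C.$$
The first component is onto. A vector $\xi$ with $\langle p_j,\xi\rangle=1$ for all $j\in J$ is sent to $(0,\sum|b_j|^2)$. So the limit is onto, and therefore $(dh_c,\partial\rho)$ is onto far out in the subsequence. Such points are not critical for $\rho|_{Z(h_c)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fermat}]
Let $V$ be the interior of $W$, so that $W\preceq V$. We first cut out $V$ by equations in the classical way; compare \cite{FR}. Embed $V$ properly in some $\C^{r'}$, with normal bundle $\nu$. In $\C^r=\C^{r'}\times\C^m$ its normal bundle is topologically $\nu\oplus TV$, which is trivial. By the Oka--Grauert principle it is holomorphically trivial. By Cartan's Theorem~B, a frame of the conormal bundle lifts to an entire map $g\colon\C^r\to\C^d$, $d=r-m$, which vanishes on $V$ and is a submersion along $V$. Thus $V$ is a union of components of $Z(g)$.

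Choose an open ball $B$ with $W\preceq V\cap B$. After a translation we may assume that $\overline B\subset(\C^*)^r$. By Lemma~\ref{l:perturb}, there is an open neighborhood $\mathcal N$ of $g$ in $\mathcal O(B)^d$ such that $W\preceq Z(h)\cap B$ for all regular $h\in\mathcal N$. Pick a Taylor polynomial $g_1\in\mathcal N$ of $g$, and form the family \eqref{eq:torus} with $n\geq\deg g_1$. For small $\epsilon\neq0$ and a small generic constant $e$, the map $g_1+\epsilon h_0+e$ is regular on $(\C^*)^r$ and belongs to $\mathcal N$. It equals $\epsilon h_c$ for some $c$. Lemmas~\ref{l:runge} and~\ref{l:torus} give
$$W\preceq Z(h_c)\cap B\preceq Z(h_c)\preceq\{z^{L^r}=P(w)\}\subset\C^m\times\C^*.$$
By Lemma~\ref{l:perturb} we may replace the last hypersurface by $\{z^{L^r}-P(w)=\eta/z\}$, for a small generic $\eta\neq0$. This is the whole zero set in $\C^{m+1}$ of the regular polynomial $z(z^{L^r}-P(w))-\eta$. Lemma~\ref{l:milnor}(3) finishes the proof.
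\end{proof}

\subsection{A hypersurface over the annulus}

We turn to Proposition~\ref{p:reduce}, and from now on $a_i$, $n$ and $L$ are as in its statement. Put
$$N=L^2,\qquad G(y)=y_1^{a_1}+\dots+y_k^{a_k}.$$
On $Y=\C^k\times\C\times\C^*$, with coordinates $(y,z,s)$, consider the functions
\begin{equation}\label{eq:family}
F_c=G(y)+z^Ns^{-L}+s+s^{-1}+\sum_{(i,j)\in I}c_{ij}s^iz^j,
\end{equation}
where $I$ is the finite set of pairs $(i,j)\in\Z\times\Z_{\geq0}$ with $|i+j/L|+j/N<1$.

It is convenient to set $y_{k+1}=zs^{-1/L}$ and $a_{k+1}=N$. The function $y_{k+1}$ is defined up to a root of unity, and $(y_1,\dots,y_{k+1},s)$ are local coordinates on $Y$. In these coordinates
\begin{equation}\label{eq:local}
F_c=\sum_{l=1}^{k+1}y_l^{a_l}+s+s^{-1}+R,\qquad R=\sum_{(i,j)\in I}c_{ij}\,s^{i+j/L}\,y_{k+1}^{\,j}.
\end{equation}
For every $\epsilon>0$ the function
$$\rho_\epsilon=\epsilon\sum_{l=1}^{k+1}|y_l|^2+(\log|s|)^2$$
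is well defined, exhausting and spsh on $Y$.

\begin{lemma}\label{l:contains}
If $F_c$ is regular, then $M(a_1,\dots,a_k,n,n)\preceq Z(F_c)$.
\end{lemma}

\begin{proof}
We first find one $c$ for which this holds. Put $v=z^L/s$, and let
$$g=G(y)+(z-1)^n+(v-1)^n.$$
Near the point $(y,z,s)=(0,1,1)$ the functions $y,z,v$ are coordinates, so $g$ has a Brieskorn singularity of type $(a_1,\dots,a_k,n,n)$ there. For $0\leq p\leq n\leq L-1$, the monomials $z^p$ and $v^p$ have exponents $(i,j)=(0,p)$ and $(-p,pL)$. Both lie in $I$, because
$$\frac pL+\frac p{L^2}\leq\frac{L^2-1}{L^2}<1\qquad\text{and}\qquad\frac pL<1.$$
Choose small $\eta\neq0$ and $e$ so that $h=g+\eta(z^Ns^{-L}+s+s^{-1})+e$ is regular on $Y$. By \eqref{eq:nearby} and Lemma~\ref{l:runge}, $M(a_1,\dots,a_k,n,n)\preceq Z(h)$. After rescaling $y_1,\dots,y_k$, the function $h/\eta$ has the form \eqref{eq:family}.

It remains to check the hypothesis of Lemma~\ref{l:family} for $\rho_1$. Put
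$$\mu=\max\big(|y_1|^{a_1},\dots,|y_{k+1}|^{a_{k+1}},|s|,|s|^{-1}\big),$$
a proper function on $Y$. By the definition of $I$, the functions $R$, $y_l\partial_{y_l}R$ and $s\partial_sR$ are $o(\mu)$ as $\mu\to\infty$, uniformly for bounded $c$. Here derivatives are taken in the coordinates of \eqref{eq:local}.

At a critical point of $\rho_1|_{Z(F_c)}$ we have $\partial\rho_1=\lambda\,dF_c$ for some $\lambda\in\C$. If $\mu>1$, then $\partial\rho_1\neq0$ and so $\lambda\neq0$. Let $s_*$ be one of $s,s^{-1}$ with $|s_*|\geq1$. Evaluating on $y_l\partial_{y_l}$ and on $\pm s\partial_s$ gives
$$|y_l|^2=\lambda\big(a_ly_l^{a_l}+o(\mu)\big),\qquad\log|s_*|=\lambda\big(s_*+o(\mu)\big).$$
With $\theta=\lambda/|\lambda|$, each of the numbers $\theta y_l^{a_l}$ and $\theta s_*$ is therefore within $o(\mu)$ of the nonnegative real axis. One of them has modulus $\mu$. Hence $\operatorname{Re}(\theta F_c)\geq\mu-o(\mu)$. Since $F_c=0$, this bounds $\mu$.
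\end{proof}

We shall use only the members of \eqref{eq:family} in which the constant term is the sole extra term. Let
$$V_q=\{G(y)+z^Ns^{-L}+q(s)=0\}\subset Y,\qquad q(s)=s+c+s^{-1},\quad c\neq\pm2.$$
The zeros of $q$ are simple, so this equation is regular. The next lemma says that all of the symplectic topology of $V_q$ lies over any round annulus containing these zeros, however thin it is.

\begin{lemma}\label{l:thin}
Let $A=\{r_1<|s|<r_2\}$ contain both zeros of $q$, and let $V_q|_A$ be the part of $V_q$ over $A$. Then $V_q\preceq V_q|_A$.
\end{lemma}

\begin{proof}
The zeros of $q$ have product $1$. So we can choose $0<\delta_1<\delta_2$ such that both zeros satisfy $\big|\log|s|\big|<\delta_1$ and $A$ contains the set $\big|\log|s|\big|\leq\delta_2$. At a critical point of $\rho_\epsilon|_{V_q}$ there is $\lambda\in\C$ with
$$\epsilon|y_l|^2=\lambda a_ly_l^{a_l}\quad(1\leq l\leq k+1),\qquad\log|s|=\lambda sq'(s).$$
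If $\lambda=0$, then $\rho_\epsilon=0$ at this point. Otherwise the nonzero terms $y_l^{a_l}$ all have the same argument. Their sum is $-q(s)$, so
\begin{equation}\label{eq:size}
\sum_l|y_l|^{a_l}=|q(s)|.
\end{equation}
Also $-\lambda q(s)=\epsilon\sum|y_l|^2/a_l$. If $q(s)\neq0$, we conclude that
\begin{equation}\label{eq:critical}
\log|s|=-\epsilon\,\frac{sq'(s)}{q(s)}\sum_l\frac{|y_l|^2}{a_l}.
\end{equation}
The function $sq'/q$ tends to $1$ at infinity and to $-1$ at zero. Comparing signs, we see that \eqref{eq:critical} forces $\big|\log|s|\big|\leq C$ with $C$ independent of $\epsilon$. On the set $\delta_1\leq\big|\log|s|\big|\leq C$, the right side of \eqref{eq:critical} is $O(\epsilon)$ by \eqref{eq:size}. So for small $\epsilon$ every critical point has $\big|\log|s|\big|<\delta_1$. By \eqref{eq:size} again, it then has $\rho_\epsilon\leq\delta_1^2+O(\epsilon)<\delta_2^2$.

Thus every larger sublevel set of $\rho_\epsilon|_{V_q}$ is equivalent to $K=V_q\cap\{\rho_\epsilon\leq\delta_2^2\}$, and $V_q\preceq K$. Since $K$ lies in the Stein manifold $V_q|_A$, Lemma~\ref{l:runge} gives $K\preceq V_q|_A$.
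\end{proof}

\subsection{Annuli in the punctured torus}

Let $E=\{x^2=t^3+1\}\subset\C^2$. The function $t$ has two zeros on $E$, and both are simple. The point of the next lemma is that this one curve serves for all $L$.

\begin{lemma}\label{l:annulus}
There is a Runge open set $A\subset E$, and a biholomorphism $s$ from $A$ onto a round annulus $\{r_1<|s|<r_2\}$, such that
$$t=-e^{\varphi}s^Lq(s)\quad\text{on }A.$$
Here $\varphi$ is holomorphic, and $q(s)=s+c+s^{-1}$ has two distinct zeros, both in the annulus.
\end{lemma}

\begin{proof}
Take a circle in the $t$-plane which encloses $0$ and exactly two roots of $t^3+1$. It lifts to two simple closed curves in $E$. Let $\alpha$ be one of them. It is nonseparating, because the preimages of the inside and of the outside of the circle are both connected. The winding number of $t$ along $\alpha$ is $1$. Choose an oriented simple closed curve $\beta$ which avoids the zeros of $t$ and crosses $\alpha$ once. Each Dehn twist along $\alpha$ changes the winding number of $t$ along $\beta$ by one. So there is a nonseparating oriented simple closed curve $\ell$ along which $t$ has winding number $L-1$.

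Take a thin open collar on the right side of $\ell$. Since $E\setminus\ell$ is connected, we can push the far boundary of the collar along two disjoint arcs until it has passed over the two zeros of $t$. Let $A$ be the resulting open annulus. Its complement is connected and not compact, so $A$ is Runge.

Uniformize $A$ by a coordinate $s$ so that $\ell$ corresponds to the inner circle; it is then oriented counterclockwise. Let $s_1\neq s_2$ be the values of $s$ at the zeros of $t$. After multiplying $s$ by a constant we have $s_1s_2=1$. Put $q(s)=(s-s_1)(s-s_2)/s$. Along circles close to the inner boundary, both $t$ and $s^Lq(s)$ have winding number $L-1$. Hence the nowhere vanishing function $-t/(s^Lq(s))$ has a holomorphic logarithm $\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reduce}]
Consider the hypersurface
$$X=\{x^2-(G(y)+z^N)^3=1\}\subset\C^{k+2}.$$
It is a nonzero level set of a weighted homogeneous polynomial, so its equation is regular. Setting $t=G(y)+z^N$ identifies $X$ with the closed submanifold $\{G(y)+z^N=t\}$ of $E\times\C^{k+1}$. Let $A$, $\varphi$ and $q$ be as in Lemma~\ref{l:annulus}. The part $X|_A$ of $X$ over $A$ is Runge in $X$. Since each $a_i$ divides $L$, we can substitute
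$$y_i=s^{L/a_i}e^{\varphi/a_i}y_i',\qquad z=e^{\varphi/N}z'$$
over $A$. The equation of $X|_A$ becomes $G(y')+(z')^Ns^{-L}+q(s)=0$. So $X|_A$ is biholomorphic to $V_q|_A$, and Lemmas~\ref{l:contains}, \ref{l:thin} and~\ref{l:runge} give
$$M(a_1,\dots,a_k,n,n)\preceq V_q\preceq V_q|_A\cong X|_A\preceq X.$$
Finally, the polynomial
$$f_\epsilon=x^2-(G(y)+z^N)^3+\epsilon\,(y_1^{3a_1}+\dots+y_k^{3a_k}+z^{3N})$$
has the same weights and degree as the Brieskorn polynomial with exponents $(2,3a_1,\dots,3a_k,3N)$. Its singularity is isolated for all but finitely many $\epsilon$. For small generic $\epsilon$, Lemma~\ref{l:perturb} and Lemma~\ref{l:milnor}(2) give
$$M(a_1,\dots,a_k,n,n)\preceq Z(f_\epsilon-1)\preceq M(2,3a_1,\dots,3a_k,3N).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The tangent bundle of a Milnor fiber is stably trivial, and hence so is that of any subdomain $W$. Since $W$ has the homotopy type of a complex of dimension at most $m$, a stably trivial complex bundle of rank $m$ on $W$ is trivial.

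Conversely, let $TW$ be trivial. We claim that for each $0\leq j\leq m$ there is an $n$ with
$$W\preceq M(\underbrace{2,6,\dots,2\cdot3^{j-1}}_{j},\ \underbrace{n,\dots,n}_{m+1-j}).$$
For $j=0$ this is Proposition~\ref{p:fermat}. If it holds for some $j<m$, apply Proposition~\ref{p:reduce} to the last two exponents. The result has exponents $(2,6,\dots,2\cdot3^j,3n,\dots,3n,3L^2)$. By Lemma~\ref{l:milnor}(1) we can raise the last $m-j$ of them to a common value. This proves the claim. For $j=m$ a single exponent $n$ remains, and by Lemma~\ref{l:milnor}(1) it can be replaced by any $N\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
A complex vector bundle over a $2$-complex is trivial exactly when its first Chern class vanishes, so the first statement follows from Theorem~\ref{thm:all}. For a smoothing of a Gorenstein singularity, a local generator of the relative dualizing sheaf gives a nowhere vanishing holomorphic $2$-form on the Milnor fiber. Hence $c_1=0$.
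\end{proof}

\section{Elliptic surfaces and embedding obstructions}\label{s:obstruction}

To obstruct an embedding we compactify the larger Milnor fiber and replace the smaller one by a resolution. This way of applying closed $4$-manifold theory to fillings is used, for example, in \cite{OO,LMY}. We need the following result of Taubes \cite{T}: \emph{a closed minimal symplectic $4$-manifold with $b_2^+>1$ has $K^2\geq0$}, where $K$ is its canonical class.

\begin{lemma}\label{l:quartic}
No rescaling of $M(4,4,4)$ embeds symplectically in $M(3,3,N)$, for any $N$.
\end{lemma}

\begin{proof}
Suppose there is such an embedding. By Lemma~\ref{l:milnor}(1) we may assume that $N=3n$, with $n$ even and as large as we like. Glue the two families of projective plane cubics
$$x^3+y^3=(1-z^{3n})w^3\qquad\text{and}\qquad(x')^3+(y')^3=(\zeta^{3n}-1)w^3$$
by $\zeta=1/z$, $x'=\zeta^nx$, $y'=\zeta^ny$. The result is a smooth relatively minimal elliptic surface $S\to\mathbb{CP}^1$. Its singular fibers are $3n$ triples of concurrent lines, and $\{w=0\}$ consists of three sections. Hence $\chi(S)=12n$, $\sigma(S)=-8n$, and $(n-2)F$ is a canonical divisor, where $F$ is the fiber $\zeta=0$.

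For large $b$ the divisor $\{w=0\}+bF$ is ample. Its complement $V=\{x^3+y^3+z^{3n}=1\}$ therefore has an exhausting spsh function whose K\"ahler form extends to a K\"ahler form on $S$. Since $M(3,3,3n)\preceq V$, we get a symplectic embedding of a rescaled $M(4,4,4)$ into $S\setminus F$.

The boundary of $M(4,4,4)$ is the link of the cone over a smooth plane quartic. It is also the convex boundary of the resolution, which is a disk bundle over a symplectic surface $C$ of genus $3$ with $C^2=-4$. Remove $M(4,4,4)$ from $S$ and glue in a suitably rescaled copy of this disk bundle \cite{E}. We obtain a closed symplectic manifold $S'$.

Outside the disk bundle, the canonical bundle of $S'$ has a section with zero divisor $(n-2)F$. Extend it generically over the disk bundle. We see that $K_{S'}$ is Poincar\'e dual to $(n-2)F+aC$ for some integer $a$. The adjunction formula gives $K_{S'}\cdot C=8$, so
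$$K_{S'}=(n-2)F-2C,\qquad K_{S'}^2=-16.$$
As $n$ is even, $K_{S'}$ is divisible by two. So the intersection form of $S'$ is even, and $S'$ is minimal. The number $\chi(S')+\sigma(S')$ differs from $4n$ by a constant independent of $n$, and $2b_2^+\geq\chi+\sigma-2$. Hence $b_2^+(S')>1$ for large $n$. This contradicts Taubes' theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
If $f$ deforms to $g$, then $f+z^N$ deforms to $g+z^N$, and so $M(g+z^N)\preceq M(f+z^N)$. We use the following adjacencies \cite{AGV}. Both $A_k$ and $D_k$ deform to $A_{k-1}$. Every plane curve singularity which is not of type $A$ or $D$ deforms to $E_6$, and $E_6$ deforms to $A_5$.

Thus each $f$ in (1) is joined by a chain of deformations to $A_5=x^2+y^6$, and Theorem~\ref{thm:surfaces} applies. Each $f$ in (2) is reached by a chain of deformations from $D_4=x^3+y^3$. So $M(f+z^N)\preceq M(3,3,N)$, and Lemma~\ref{l:quartic} applies.
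\end{proof}

\section{Examples}\label{s:examples}

\subsection{Explicit embeddings}
Taking $a_1=n$ and $L=2n$ in Proposition~\ref{p:reduce} gives
$$M(n,n,n)\preceq M(2,3n,12n^2).$$
For $n\geq3$ this embeds the Milnor fiber of a point of multiplicity $n$ in that of a double point, so it does not come from an adjacency. For instance $M(4,4,4)$, which fits in no $M(3,3,N)$, is a subdomain of $M(2,12,192)$.

For odd $n\geq3$, taking $a_1=2$ and $L=n+1$ gives
$$M(2,n,n)\preceq M\big(2,6,3(n+1)^2\big).$$
The quadratic growth of the last exponent cannot be improved. Indeed, the second homology of a subdomain injects into that of the ambient surface, so $M(2,n,n)\preceq M(2,6,N)$ forces $(n-1)^2\leq5(N-1)$.

\subsection{Stein cobordisms to almost rational singularities}
The Brieskorn spheres $\Sigma(2,2g+1,(4g+2)n+1)$ used in \cite{KO} are links of proper almost rational singularities. Since $M(2,6,N)\preceq M(2,7,N)$, Theorem~\ref{thm:surfaces} shows that for fillings with $c_1=0$ one can always take $g=3$ and control the resulting filling at the same time.

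\begin{corollary}
Let $W$ be a Stein filling of a contact $3$-manifold $(M,\xi)$ with $c_1(W)=0$. For all large $n$ there is a Stein cobordism $C$ from $(M,\xi)$ to the canonical contact structure on $\Sigma(2,7,14n+1)$ such that $W\cup C$ is Weinstein homotopic to the Milnor fiber.
\end{corollary}

By Theorem~\ref{thm:series}(2), the corresponding statement for $g=1$ is false.

\subsection{Lagrangian submanifolds}
The disk cotangent bundle of a closed manifold $Q$ is a Stein domain whose tangent bundle is the pullback of $TQ\otimes\C$. So Theorem~\ref{thm:all} has the following consequence.

\begin{corollary}
A closed $m$-manifold $Q$ embeds as an exact Lagrangian submanifold of $M(2,6,\dots,2\cdot3^{m-1},N)$ for large $N$ if and only if $TQ\otimes\C$ is trivial. In particular every closed orientable $3$-manifold is an exact Lagrangian submanifold of $M(2,6,18,N)$ for large $N$.
\end{corollary}

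Two cases are left out of Theorem~\ref{thm:series}. Since $D_5$ deforms to $A_4$, a positive answer to the following question would settle both, and would show that $f+z^N$ is universal exactly when the Milnor fiber of $f$ has genus at least two.

\begin{question}
Is the series $x^2+y^5+z^N$ universal?
\end{question}

\end{document}
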